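\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\fE}{\mathfrak E}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\id}{\mathbbm 1}
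\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\i}{\mathrm i}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\rB}{\rho^{\mathrm{Bog}}}

\title[Attractive Bose gases through the collapse]{Dynamics of attractive Bose gases through the collapse: derivation of the NLS with three-body recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a dilute Bose gas in 2D or 3D with an arbitrarily attractive interaction, in which atoms are lost by three-body recombination. From the many-body master equation we derive the focusing nonlinear Schr\"odinger equation (NLS) with quintic damping, which is the standard model of collapsing condensates. The derivation holds for all times, in particular beyond the blow-up time of the undamped NLS. A macroscopic number of atoms is lost, but the surviving atoms remain in a single condensate. In 2D we cover all polynomial scalings of the pair potential and all ranges of the recombination down to the critical one. In 3D we reach the Gross--Pitaevskii scaling if pair collisions have an arbitrarily small inelastic part. Away from the endpoint scalings, we also prove a norm approximation by a dissipative Bogoliubov dynamics.
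\end{abstract}

\maketitle

\section{Introduction}

Attractive Bose--Einstein condensates can collapse. In the experiment \cite{Donley}, the cloud contracted, a large part of the atoms disappeared, and a smaller condensate survived. According to Kagan, Muryshev and Shlyapnikov \cite{KMS}, the contraction is stopped by three-body recombination: two atoms form a molecule in the presence of a third one, and all three leave the gas. This is modelled by adding a quintic damping term to the NLS, and the resulting equation underlies the quantitative studies of the experiment, see e.g.\ \cite{SU}.

The known derivations of the focusing NLS from many-body quantum mechanics end at the blow-up time, which is where this phenomenon begins. Bo{\ss}mann, Dietze and Nam \cite{BDN}, who name the loss of the condensate as their motivation, reached that time for a dilute 2D gas with arbitrarily strong attraction. Here we include the recombination in the many-body model and derive the damped equation for all times.

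\subsection{Setting}
Let $d\in\{2,3\}$ and let $\cF$ be the bosonic Fock space over $L^2(\R^d)$, with creation and annihilation operators $a_x^*,a_x$, number operator $\cN$ and kinetic energy $\cK=\dG(-\Delta)$. For $\bx=(x_1,\dots,x_n)$ we write $a_\bx=a_{x_1}\cdots a_{x_n}$. Collisions of $n=2$ and $n=3$ atoms are described by complex potentials
\begin{equation}\label{Wn}
W_n(\bx)=N^{1-n}\ell_n^{-d(n-1)}w_n(\bx/\ell_n),\qquad \ell_n=N^{-\beta_n},\qquad \Im w_n\le0,
\end{equation}
where $N$ is the initial number of atoms. The real part of $W_n$ is an ordinary interaction, and $n$ atoms located at $\bx$ are lost at the rate $2|\Im W_n(\bx)|$. The state of the gas is a density matrix $\rho_N(t)$ on $\cF$, which solves the master equation
\begin{equation}\label{master}
\partial_t\rho_N=-\i[H_N,\rho_N]+\sum_{n=2,3}\frac2{n!}\int|\Im W_n(\bx)|\Big(a_\bx\rho_Na_\bx^*-\frac12\{a_\bx^*a_\bx,\rho_N\}\Big)\d\bx
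\end{equation}
with
\[
H_N=\cK+\sum_{n=2,3}\frac1{n!}\int\Re W_n(\bx)\,a_\bx^*a_\bx\d\bx .
\]
This is the finite-range form of the standard Lindblad description of inelastic collisions \cite{Jack,BHL}, and we take it as our starting point. The basic example is $w_2\le0$ and $\Re w_3=0$. If $w_2$ is real and $w_3=0$, we recover the $N$-body Schr\"odinger equation.

We will assume that $w_n$ is bounded. Then \eqref{master} is a bounded perturbation of the free evolution on each invariant subspace $\cF^{\le K}=\id(\cN\le K)\cF$. By density it defines a positive, trace preserving semigroup on the trace class. This semigroup commutes with the rotations $e^{\i\vartheta\cN}$ and does not increase the moments of $\cN$.

We are interested in the one-body density matrix
\[
\gamma_N(t;x,y)=N^{-1}\Tr\big(a_y^*a_x\rho_N(t)\big),
\]
whose trace is the fraction of surviving atoms. One expects that $\gamma_N(t)\approx|\varphi(t)\rangle\langle\varphi(t)|$, where
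\begin{equation}\label{NLS}
\i\partial_t\varphi=-\Delta\varphi+b_2|\varphi|^2\varphi+b_3|\varphi|^4\varphi,\qquad\varphi(0)=\varphi_0,
\end{equation}
with complex coupling constants $b_2,b_3$ determined by $w_2,w_3$.

\subsection{Blow-up vs.\ recombination}
In the focusing case $b_2<0$, equation \eqref{NLS} has two different regimes.
\begin{itemize}
\item \textbf{Without recombination} ($b_3=0$), smooth solutions with negative energy and finite variance blow up in finite time \cite{Cazenave}.
\item \textbf{With recombination} ($b_3=-\i\kappa$, $\kappa>0$), solutions are global \cite{AS,ACS}. Their mass decreases according to $\partial_t\|\varphi\|_{L^2}^2=-2\kappa\|\varphi\|_{L^6}^6$, so the loss is concentrated where the cloud collapses.
\end{itemize}
The recombination does not restore the energetic stability of the many-body system, since $\Im W_3$ does not enter $H_N$. It also creates new difficulties. The energy is not conserved, the state becomes mixed, and the number of loss events is of order $N$. Each event may disturb the atoms that remain.

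\subsection{Earlier derivations of the NLS}
For unitary dynamics the subject goes back to Hepp \cite{Hepp}. For repulsive gases in the Gross--Pitaevskii regime we refer to \cite{ESY,BOS,COS}, and for repulsive three-body interactions to the recent work \cite{TV}.

In the 2D focusing case, the NLS was derived under a smallness condition on the attraction in \cite{CH,JP,NN19}, and recently for all $\beta_2>0$ and some exponential scalings by Reichmann \cite{Reichmann}. That condition excludes blow-up. Without it, \cite{BDN} covers $\beta_2<3/2$ up to the blow-up time. In 3D, attractive potentials were treated for small $\beta_2$ in \cite{Pickl,NN17,Chong}.

For gases with losses, the passage from \eqref{master} to \eqref{NLS} is usually made by a formal factorization of correlation functions, see e.g.\ \cite{GL} for a two-mode model. We are not aware of a previous rigorous derivation of the NLS with three-body loss.

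\section{Main results}

We identify translation invariant functions on $\R^{dn}$ with functions on
\[
\V_n=\{\bx:x_1+\dots+x_n=0\}\simeq\R^{D_n},\qquad D_n=d(n-1).
\]
On such functions, the Laplacian of $\R^{dn}$ acts as the Laplacian of $\V_n$.

\begin{assumption}\label{ass}
For $n=2,3$, the function $w_n:\R^{dn}\to\mathbb C$ is bounded, symmetric, translation invariant and compactly supported in $\V_n$, and $\Im w_n\le0$. Moreover,
\[
0<\beta_2<\infty,\ \ 0<\beta_3\le1\quad\text{if }d=2,\qquad\qquad 0<\beta_2\le1,\ \ 0<\beta_3\le\tfrac25\quad\text{if }d=3 .
\]
We call $w_n$ \emph{critical} if $\beta_n=1$ and $(d,n)\in\{(2,3),(3,2)\}$, and \emph{subcritical} otherwise. If $w_n$ is critical, we assume that $|\Re w_n|\le C|\Im w_n|$ for some constant $C$.
\end{assumption}

The critical cases are those in which $W_n=\ell_n^{-2}w_n(\cdot/\ell_n)$ scales like the Laplacian. The coupling constants are
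\begin{equation}\label{bn}
b_n=\frac1{(n-1)!}\int(w_nf_n^\infty)(0,\by)\d\by .
\end{equation}
Here $f_n^\infty=1$ in the subcritical case. In the critical case, $f_n^\infty$ is the solution of $(-\Delta+w_n)f_n^\infty=0$ on $\V_n$ which tends to $1$ at infinity (see Lemma \ref{lem:scat}).

\subsection{Derivation of the damped NLS}
We first record the well-posedness of \eqref{NLS}, in the spirit of \cite{AS}.

\begin{lem}\label{lem:NLS}
Let Assumption \ref{ass} hold and let $\varphi_0\in H^4(\R^d)$. Then \eqref{NLS} has a unique maximal solution $\varphi\in C([0,\Tmax),H^4)$. If $\Re w_3\ge0$ and $\Im w_3\not\equiv0$, then $\Tmax=\infty$ for every $w_2$.
\end{lem}

\begin{theorem}[Evolution of the condensate through the collapse]\label{thm:1}
Let Assumption \ref{ass} hold, and let $\varphi$ solve \eqref{NLS} with $\varphi_0\in H^4(\R^d)$, $\|\varphi_0\|=1$. Let $\rho_N(t)$ solve \eqref{master} with $\rho_N(0)=|\Psi_N\rangle\langle\Psi_N|$, where $\Psi_N$ is a normalized $N$-particle wave function such that
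\begin{equation}\label{initial}
N\big(1-\langle\varphi_0,\gamma_N(0)\varphi_0\rangle\big)\le C .
\end{equation}
There is $\alpha>0$, depending only on $d,\beta_2,\beta_3$, such that for every $T<\Tmax$, all $t\in[0,T]$ and all large $N$,
\begin{equation}\label{main}
\Tr\Big|\gamma_N(t)-|\varphi(t)\rangle\langle\varphi(t)|\Big|+\Tr\Big(\Big|\frac\cN N-\|\varphi(t)\|^2\Big|\rho_N(t)\Big)\le C_TN^{-\alpha}.
\end{equation}
In particular, if $\Re w_3\ge0$ and $\Im w_3\not\equiv0$, then \eqref{main} holds for every $T<\infty$.
\end{theorem}

Thus the fraction of lost atoms is asymptotically deterministic, and the remnant is completely condensed. Condition \eqref{initial} allows product states. It requires neither a bound on the energy nor short-range correlations.

In 2D the theorem includes the critical range $\ell_3=N^{-1}$, where the loss rate is given by the three-body scattering problem and not by its Born approximation. In 3D it includes the Gross--Pitaevskii scaling $\beta_2=1$, where $b_2$ is $8\pi$ times the complex scattering length. There one may take $w_2=V-\i\epsilon|V|$ with any $\epsilon>0$ and any real, even, bounded, compactly supported $V$, which may have bound states. The special case $w_3=0$ with real $w_2$ extends the derivation of the cubic NLS in \cite{BDN} to all $\beta_2>0$ in 2D and to all $\beta_2<1$ in 3D. We make no attempt to optimize $\alpha$.

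For weak recombination, the blow-up time of the cubic NLS can be read off from the number of atoms.

\begin{cor}[Onset of the loss]\label{cor}
In the setting of Theorem \ref{thm:1}, let both potentials be subcritical, let $w_2$ be real, and let $w_3=-\i\kappa w$ with $\kappa>0$, $w\ge0$ and $\int w(0,\by)\d\by=2$. Let $T_*$ be the maximal time of existence for \eqref{NLS} with $b_3=0$. Then the lost fraction $L_\kappa(t)=\lim_{N\to\infty}(1-\Tr\gamma_N(t))$ exists for all $t\ge0$, and
\[
\lim_{\kappa\to0}\frac{L_\kappa(t)}\kappa<\infty\quad\text{if }t<T_*,\qquad\qquad\lim_{\kappa\to0}\frac{L_\kappa(t)}\kappa=\infty\quad\text{if }t\ge T_* .
\]
\end{cor}

\subsection{Norm approximation}
To describe the fluctuations we need an $N$-dependent version of \eqref{NLS}. Let $G=(1-\Delta)^{-1}$ on $\R^{dn}$, and let $f_n$ be the bounded, translation invariant solution of
\begin{equation}\label{fn}
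f_n=1-G(W_nf_n).
\end{equation}
We put $v_n=N^{n-1}W_nf_n$ and let $u=u_N$ solve the Hartree-type equation
\begin{equation}\label{hartree}
\i\partial_tu(x)=-\Delta u(x)+\sum_{n=2,3}\frac{u(x)}{(n-1)!}\int v_n(x,\by)\big|u^{\otimes(n-1)}(\by)\big|^2\d\by,\qquad u(0)=\varphi_0 .
\end{equation}
Let $\phi=\sqrt Nu$, and let $\cW(t)=\exp(a^*(\phi(t))-a(\phi(t)))$ be the corresponding Weyl operator. For a symmetric function $k$ of $n$ variables we write
\[
a^*[k]=\frac1{n!}\int k(\bx)\,a_\bx^*\d\bx,\qquad a[k]=(a^*[k])^* .
\]
We define $Q_n=a^*[K_n]+a[K_n]$, where
\begin{equation}\label{Kn}
K_2(x,y)=u(x)u(y)\Big(v_2(x,y)+\int v_3(x,y,z)|u(z)|^2\d z\Big),\qquad K_3=N^{-1/2}v_3u^{\otimes3}.
\end{equation}

For a symmetric operator $A$ and a family of operators $Z=(Z_\bx)$, indexed by pairs and triples $\bx$, consider the Lindblad generator
\[
\cL[A,Z]\rho=-\i[A,\rho]+\sum_{n=2,3}\frac1{n!}\int\Big(-\i W_nZ_\bx^*Z_\bx\rho+\i\overline{W_n}\rho Z_\bx^*Z_\bx+2|\Im W_n|Z_\bx\rho Z_\bx^*\Big)\d\bx .
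\]
Then \eqref{master} reads $\partial_t\rho_N=\cL[\cK,Y]\rho_N$ with $Y_\bx=a_\bx$. The \emph{Bogoliubov master equation} is
\begin{equation}\label{Bog}
\partial_t\rB=\cL[\cK+Q_2,\lambda]\rB,\qquad\lambda_\bx=\sum_{j=1}^na_{x_j}\prod_{i\ne j}\phi(x_i).
\end{equation}
Its Hamiltonian is quadratic and its jump operators are linear. If the initial state has finite moments of $\cN$, there is a unique solution with the same property (see Section \ref{sec:compare}).

\begin{theorem}[Excitations from the condensate]\label{thm:2}
Let Assumption \ref{ass} hold, and let $\varphi_0$ and $T<\Tmax$ be as in Theorem \ref{thm:1}. Let $\Xi\in\cF$ be a unit vector with $\|\cN^m\Xi\|<\infty$ for all $m$, and let $\rho_N(t)$ solve \eqref{master} with $\rho_N(0)=\cW(0)|\Xi\rangle\langle\Xi|\cW(0)^*$. Then for every $m$, all $t\in[0,T]$ and all large $N$,
\begin{equation}\label{moments}
\Tr\big(\cN^m\,\cW(t)^*\rho_N(t)\cW(t)\big)\le C_{T,m}.
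\end{equation}
Assume in addition that both potentials are subcritical, and that $\beta_3<2/5$ if $d=3$. Then the solution of \eqref{Bog} with $\rB(0)=|\Xi\rangle\langle\Xi|$ satisfies
\begin{equation}\label{norm}
\Tr\big|\rho_N(t)-\cW(t)\rB(t)\cW(t)^*\big|\le C_TN^{-\alpha},
\end{equation}
where $\alpha>0$ depends only on $d,\beta_2,\beta_3$.
\end{theorem}

By \eqref{moments}, the number of excitations stays bounded although order $N$ atoms are removed one collision at a time.

Two cases remain open in 3D. One is the purely elastic Gross--Pitaevskii scaling. The other is the range $2/5<\beta_3\le1/2$, where the parameter $\eta$ in \eqref{eta} below diverges and we do not expect \eqref{moments} to hold.

\subsection*{Notation}
\begin{itemize}
\item We fix $T<\Tmax$. All estimates are uniform in $t\in[0,T]$ and hold for large $N$. Constants $C,c>0$ may depend on $T$, $\varphi_0$, the potentials and the order $m$ of a moment. Exponents $\delta>0$ depend only on $d,\beta_2,\beta_3$.
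\item We put $\cM=\cN+1$ and denote the trace norm by $\|\cdot\|_1$.
\item We write $\ell=\ell_3$ and $\chi_h(x)=h^{-d}\id(|x|\le R_0h)$, where $R_0$ bounds $|x_i-x_j|$ on the supports of $w_2,w_3$.
\end{itemize}

\section{Proof strategy}\label{sec:strategy}

The proof has three steps. First, we subtract from the jump operators their values in the condensate. This removes the $O(N)$ loss events from the dynamics of the fluctuations. Second, we remove the singular terms which create pairs and triples. For this we use Weyl and Bogoliubov transformations as in \cite{Hepp,RS,GMM,BOS}, together with a cubic transformation similar to the one in \cite{NRT}. Third, we truncate the number of excitations, following \cite{NN19,BDN}.

The main new point is the estimate of the truncated dynamics, for which \cite{NN19,BDN} use energy bounds. We use none. We control critical interactions by the dissipation, and subcritical ones by Strichartz estimates for a stochastic unravelling of the master equation.

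Equations involving $\cK$ are understood in the interaction picture with respect to $\cK$. There, for fixed $N$, all generators below are bounded by powers of $\cM$ and all transformations are strongly differentiable on $\bigcap_mD(\cM^m)$. This is because their kernels belong to $C^1_tL^2\cap C_tH^2$.

\subsection{Reformulation of the master equation}
If $c$ is a family of complex numbers, expanding the products gives
\[
\cL[A,c+Z]=\cL\Big[A+\sum_n\frac1{n!}\int\big(W_nc_\bx Z_\bx^*+\hc\big)\d\bx,\ Z\Big].
\]
We apply this with $c_\bx=f_n(\bx)\phi^{\otimes n}(\bx)$ and $c+Z=\cW^*Y\cW$, where $\cW^*a_\bx\cW=\prod_j(a_{x_j}+\phi(x_j))$. Up to a constant, the additional Hamiltonian is
\[
\sum_n\frac1{n!}\int W_nc_\bx\prod_j\big(a_{x_j}^*+\overline{\phi(x_j)}\big)\d\bx+\hc
\]
Its quadratic and cubic parts are $Q_2$ and $Q_3$. Its linear part cancels the linear part $a^*(-\Delta\phi-\i\partial_t\phi)+\hc$ of $\cW^*\cK\cW-\i\cW^*\partial_t\cW$, by \eqref{hartree}. Hence $\rho^\cW=\cW^*\rho_N\cW$ solves
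\begin{equation}\label{Weyl}
\partial_t\rho^\cW=\cL\big[\cK+Q,\ \cW^*Y\cW-c\big]\rho^\cW,\qquad Q=Q_2+Q_3 .
\end{equation}

\subsection{Renormalized dynamics}\label{sec:renorm}
Let $k_n=-GK_n$ and $B_n=a^*[k_n]-a[k_n]$, and define
\[
B=B_2+\widetilde B_3,\qquad\widetilde B_3=\id(\cN\le N^{1/5})\,B_3\,\id(\cN\le N^{1/5}).
\]
Then $\rho^B=e^{-B}\rho^\cW e^B$ solves $\partial_t\rho^B=\cL[\cA,Z]\rho^B$ with
\begin{equation}\label{AZ}
\cA=e^{-B}(\cK+Q)e^B-\i e^{-B}\partial_te^B,\qquad Z=e^{-B}(\cW^*Y\cW-c)e^B .
\end{equation}

To describe $\cA$ and $Z$ we need some terminology. Let $\fE_n=L^2(\R^{dn},|W_n|\d\bx/n!)$ and $\fE=\fE_2\oplus\fE_3$. We regard a family $(Z_\bx)$ as an operator $Z=Z_2\oplus Z_3:\cF\to\fE\otimes\cF$. More generally, we consider operators between tensor products of $\cF$ with auxiliary Hilbert spaces, where $\cM$ acts on the factor $\cF$.
\begin{itemize}
\item We write $X=O(\epsilon\cM^p)$ if $\|\cM^mX\cM^{-m-p}\|\le C_m\epsilon$ for all $m\in\R$. These bounds are preserved by adjoints and multiply under products.
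\item $X$ is \emph{negligible} if $X=O(N^{-\delta}\cM^p)$ for some $\delta>0$ and $p$. We write $X\equiv X'$ if $X-X'$ is negligible.
\item $X$ is \emph{banded} if it changes $\cN$ by at most $3$. For such $X$ it suffices to check the case $m=0$ above, and $X=O(\cM^p)$ implies $[\cM^m,X]=O(\cM^{p+m-1})$.
\item $\Lambda$ is \emph{linear} if $\Lambda=\sum_j\big(Ae_j\otimes a(e_j)+A'e_j\otimes a^*(e_j)\big)$, where $(e_j)$ is a real orthonormal basis of $L^2(\R^d)$ and $A,A'$ map into an auxiliary space, with $\|A\|_{\rm op}+\|A'\|_{\rm HS}\le C$.
\item $\cQ$ is \emph{quadratic} if $\cQ=\dG(A)+a^*[k]+a[k']+z$, where $k,k'\in L^2(\R^{2d})$, $z\in\mathbb C$ and $\|A\|_{\rm op}+\|k\|+\|k'\|+|z|\le C$.
\end{itemize}
Linear and quadratic operators are banded, and they are $O(\cM^{1/2})$ and $O(\cM)$, respectively. If $\Lambda,\Lambda'$ are linear, then $\Lambda^*\Lambda'$ is quadratic. Both classes are invariant under Bogoliubov transformations whose kernel is bounded in $L^2$.

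Finally, we introduce the pair operator $P_0:\cF\to L^2(\R^{2d})\otimes\cF$ and the parameter $\eta$ by
\begin{equation}\label{eta}
(P_0)_{x,y}=N^{-1/2}\chi_\ell(x-y)^{1/2}a_xa_y,\qquad\eta=N^{-1}\ell^{2-3d/2}.
\end{equation}
The condition on $\beta_3$ in Assumption \ref{ass} says exactly that $\eta\le1$.

\begin{proposition}[Renormalized generator]\label{prop:gen}
Up to an additive real constant in $\cA$,
\begin{equation}\label{normalform}
\cA\equiv\cK+\cQ_0+\eta\cQ_1+XP_0+P_0^*X^*,\qquad Z\equiv Y+\Lambda_0+\eta\Lambda_1+X'P_0 .
\end{equation}
Here $\cQ_0,\cQ_1$ are quadratic and symmetric, $\Lambda_0,\Lambda_1$ are linear, and $X,X'=O(\cM^p)$ for some $p$. Moreover, $\cL[\cK+\cQ_0,\Lambda_0]$ is the generator of $e^{-B_2}\rB e^{B_2}$.
\end{proposition}

\subsection{From the truncated to the full dynamics}
Let $M=N^\varepsilon$, with a small $\varepsilon>0$ to be fixed in Section \ref{sec:truncated}, and let $\Pi=\id(\cN\le M)$. On $\cF^{\le M}$ we consider
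\begin{equation}\label{trunc}
\partial_t\sigma=\cL[\cA',Z']\sigma,\qquad\cA'=\cK+\Pi(\cA-\cK)\Pi,\quad Z'=\Pi Z\Pi,
\end{equation}
with $\sigma(0)=\Pi\rho^B(0)\Pi$. We show that all moments of $\sigma(t)$ are propagated. Then the truncation is reached only with superpolynomially small probability. This beats the polynomial size of the interaction, so no a priori information on the full dynamics is needed.

\begin{proposition}\label{prop:full}
Let $1\le\Theta\le M^{1/2}$ and $\rho^\cW(0)=|\Xi\rangle\langle\Xi|$, where $\Xi$ is a unit vector with $\|\cM^m\Xi\|\le C_m\Theta^m$ for all $m\ge0$. Then for all $m\ge0$,
\[
\|\rho^B(t)-\sigma(t)\|_1\le C_mN^{-m},\qquad\Tr\big(\cM^m\rho^\cW(t)\big)\le C_m\Theta^m .
\]
Here $\Xi$ and $\Theta$ may depend on $N$.
\end{proposition}

\noindent\textbf{Organization of the paper.} Section \ref{sec:Hartree} contains the one-body estimates and the bounds on the kernels. Propositions \ref{prop:gen} and \ref{prop:full} are proved in Sections \ref{sec:generator} and \ref{sec:truncated}, and the main results in Section \ref{sec:conclusion}.

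\section{Uniform estimates for the Hartree evolution}\label{sec:Hartree}

\subsection{The scattering equation}

\begin{lem}\label{lem:scat}
For large $N$, equation \eqref{fn} has a unique bounded, translation invariant solution. It is symmetric, $\|f_n\|_{L^\infty}\le C$, and
\[
\frac1{(n-1)!}\int v_n(0,\by)\d\by=b_n+O(N^{-\delta}).
\]
Moreover $\Im b_n\le0$. If $\Re w_3\ge0$ and $\Im w_3\not\equiv0$, then $\Im b_3<0\le\Re b_3$.
\end{lem}

\begin{proof}
On translation invariant functions, $G$ is the convolution with the Bessel kernel of $\V_n$. Hence $\|G|W_n|\|_{L^\infty}\le CN^{1-n}\ell_n^{2-D_n}$, with an additional factor $\log N$ if $D_n=2$. In the subcritical case this is $O(N^{-\delta})$. The Neumann series then gives $f_n=1+O(N^{-\delta})$, and all claims follow.

In the critical case $D_n\in\{3,4\}$, and $f=f_n(\ell_n\cdot)$ has to solve $f+(\ell_n^2-\Delta)^{-1}w_nf=1$. We consider this equation for continuous functions on a closed ball containing the support of $w_n$. There $(-\Delta)^{-1}w_n$ is compact, and it differs from $(\ell_n^2-\Delta)^{-1}w_n$ by $O(\ell_n)$ in norm. If $h=-(-\Delta)^{-1}w_nh$, then
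\[
\int_{\V_n}|\nabla h|^2+\int_{\V_n}w_n|h|^2=0 .
\]
The imaginary part and the bound $|w_n|\le C|\Im w_n|$ give $w_nh=0$, so $h=0$. Thus $1+(-\Delta)^{-1}w_n$ is invertible. This defines $f_n^\infty$ and shows that $f=f_n^\infty+O(\ell_n)$ on the ball. The global bound then follows from \eqref{fn}.

The signs follow from
\[
\int_{\V_n}w_nf_n^\infty=\int_{\V_n}|\nabla f_n^\infty|^2+\int_{\V_n}w_n|f_n^\infty|^2 .
\]
If the imaginary part vanishes, then $w_nf_n^\infty=0$, hence $f_n^\infty=1$ and $w_n=0$.
\end{proof}

\subsection{The NLS and the Hartree equation}
We use the Strichartz estimates \cite[Theorem 2.3.3]{Cazenave}. They state that $\|e^{\i t\Delta}g\|_{L^r_tL^{\tilde r}(\R^D)}\le C\|g\|_{L^2}$ whenever $r>2$ and $2/r+D/\tilde r=D/2$, together with the corresponding bounds for the Duhamel integral.

\begin{proof}[Proof of Lemma \ref{lem:NLS}]
Local well-posedness holds since $H^4$ is an algebra. For $r=2(d+2)/d$ and $j=1,2$, the H\"older and Gagliardo--Nirenberg inequalities give
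\[
\big\||\varphi|^{2j}\varphi\big\|_{L^{r'}_tW^{4,r'}}\le C\|\varphi\|_{L^{j(d+2)}_{t,x}}^{2j}\|\varphi\|_{L^r_tW^{4,r}} .
\]
Applying the Strichartz estimates on finitely many subintervals, we obtain the continuation criterion
\begin{equation}\label{criterion}
\Tmax<\infty\quad\Longrightarrow\quad\int_0^{\Tmax}\Big(\|\varphi\|_{L^{d+2}}^{d+2}+|b_3|\|\varphi\|_{L^{2d+4}}^{2d+4}\Big)\d t=\infty .
\end{equation}

Now let $b_3=\mu-\i\kappa$ with $\mu\ge0$, $\kappa>0$. Since $\Im b_2\le0$, the mass is nonincreasing, and
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\Big(\|\nabla\varphi\|^2+\frac\mu3\|\varphi\|_{L^6}^6\Big)&=2\Re\big\langle-\Delta\varphi+\mu|\varphi|^4\varphi,\ -\i b_2|\varphi|^2\varphi-\kappa|\varphi|^4\varphi\big\rangle\\
&\le\int\big(6|b_2||\varphi|^2-2\kappa|\varphi|^4\big)|\nabla\varphi|^2\le C\|\nabla\varphi\|^2-\kappa\int|\varphi|^4|\nabla\varphi|^2 .
\end{align*}
If $\Tmax<\infty$, this gives $\varphi\in L^\infty_tH^1$ and $|\varphi|^3\in L^2_tH^1$ on $[0,\Tmax)$. By Sobolev's inequality and interpolation, $\varphi\in L^\infty_tL^6\cap L^6_tL^{18}\subset L^{10}_{t,x}$. Since also $\varphi\in L^2_{t,x}$ and $2d+4\le10$, this contradicts \eqref{criterion}.
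\end{proof}

\begin{lem}\label{lem:hartree}
For large $N$, the solution of \eqref{hartree} exists on $[0,T]$, and
\[
\|u\|_{H^4}+\|\partial_tu\|_{H^2}\le C,\qquad\|u-\varphi\|_{H^2}\le CN^{-\delta},\qquad\|u\|\ge c .
\]
In particular, $u$, $\nabla u$ and $\partial_tu$ are bounded in $L^2\cap L^\infty$.
\end{lem}

\begin{proof}
The nonlinearity $F_N(u)$ in \eqref{hartree} is an integral of the products $u\prod_j|u(\cdot+y_j)|^2$ against measures of bounded total variation, supported in $|y_j|\le R_0\ell_n$. So $F_N$ is Lipschitz on bounded subsets of $H^2$ and of $H^4$, uniformly in $N$.

Let $F$ be the nonlinearity in \eqref{NLS}. The set $\varphi([0,T])$ is compact in $H^4$. By Lemma \ref{lem:scat} and the continuity of translations, $F_N(\varphi)-F(\varphi)$ is $o(1)$ in $H^4$ and $O(N^{-\delta})$ in $H^2$. As long as $\|u-\varphi\|_{H^4}\le1$, Gr\"onwall's lemma gives $\|u-\varphi\|_{H^4}=o(1)$ and $\|u-\varphi\|_{H^2}\le CN^{-\delta}$. By continuity, this holds on $[0,T]$. The remaining bounds follow from the equation, which gives in particular $|\partial_t\|u\|^2|\le C\|u\|^2$.
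\end{proof}

\subsection{The correlation kernels}
Let $\nu=1$ if $d=3$ and $\nu=1/4$ if $d=2$, so that
\[
\ell^{-\nu}\le N^{2/5}.
\]
For a function $F$ on $\R^{dn}$ we define the translation invariant function
\[
|F|_*(\bx)=\big\|y\mapsto F(x_1+y,\dots,x_n+y)\big\|_{L^2\cap L^\infty(\R^d)} .
\]

\begin{lem}\label{lem:kernels}
The following bounds hold.
\begin{enumerate}
\item[(a)] $|k_2|_*\le C|x_1-x_2|^{-\nu}$ and $\|k_2\|+\|\partial_tk_2\|+\sup_x\|k_2(x,\cdot)\|+\|K_2\|_{\rm op}\le C$.
\item[(b)] $\|k_3\|+\|\partial_tk_3\|+\sup_x\|k_3(x,\cdot,\cdot)\|+\big\|\iint\overline{K_2(x,y)}k_3(x,y,\cdot)\d x\d y\big\|\le CN^{-1/10}$.
\item[(c)] $\sup_{x,y}\int|k_3|_*^2(x,y,z)\d z\le CN\eta^2$.
\item[(d)] The function $\mathsf e_n=k_n+(1-f_n)\phi^{\otimes n}$ satisfies $\|\mathsf e_n\|_{\fE_n}\le CN^{-1/10}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemmas \ref{lem:scat} and \ref{lem:hartree},
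\[
|K_2|_*\le C(\chi_{\ell_2}+\chi_\ell)(x_1-x_2),\qquad|K_3|_*\le CN^{-1/2}\chi_\ell(x_1-x_2)\chi_\ell(x_1-x_3).
\]
The first bound and Schur's test control $\|K_2\|_{\rm op}$. Minkowski's inequality gives $|GF|_*\le G|F|_*$. The Bessel kernel of $\R^D$ is bounded by $C|x|^{2-D}e^{-|x|/2}$ for $D\ge3$, and by $C|x|^{-1/4}e^{-|x|/2}$ for $D=2$. With $\varrho=\max_{i,j}|x_i-x_j|$, we conclude that
\begin{equation}\label{pointwise}
|k_2|_*\le C\varrho^{-\nu}e^{-c\varrho},\qquad|k_3|_*\le CN^{-1/2}(\varrho+\ell)^{2-2d}e^{-c\varrho}.
\end{equation}
The same bounds hold for the time derivatives. This proves (a). Next,
\begin{gather*}
\int_{\R^{2d}}(|\bz|+\ell)^{4-4d}e^{-c|\bz|}\d\bz\le C\ell^{-2\nu},\qquad\int_{\R^d}(|z|+\ell)^{2-2d}e^{-c|z|}\d z\le C\ell^{-\nu},\\
\int_{\R^d}(|z|+\ell)^{4-4d}\d z\le C\ell^{4-3d}.
\end{gather*}
The first estimate bounds the first three terms in (b). The second one bounds the last term, which is at most $\iint|K_2|_*(x,y)|k_3|_*(x,y,0)\d x\d y$. The third one gives (c).

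For (d), let $U=u^{\otimes n}$. By \eqref{fn}, $\mathsf e_n$ equals
\begin{equation}\label{en}
-N^{1-n/2}\int_{\R^{dn}}G(\bz)v_n(\bx-\bz)\big(U(\bx-\bz)-U(\bx)\big)\d\bz,
\end{equation}
plus, if $n=2$, the contribution of the second term of $K_2$. That contribution is bounded in $|\cdot|_*$ by $CG\chi_\ell\le C\ell^{-\nu}$.

In \eqref{en} we use $|U(\cdot-\bz)-U|_*\le C|\bz|$ and $|\bz|G(\bz)\le C|\bz|^{3-dn}e^{-|\bz|/2}$. Integrating the last function over $\V_n^\perp\simeq\R^d$ leaves at most $C\log(2+1/\varrho)$ for $n=2$, and at most $C\varrho^{3-2d}$ for $n=3$. After convolution with $|v_n|$ on $\V_n$, we find
\[
|\mathsf e_2|_*\le C(\log N+\ell^{-\nu})\le CN^{2/5},\qquad|\mathsf e_3|_*\le CN^{-1/2}\ell^{3-2d}\le CN^{7/10}.
\]
Since $\int|W_n(0,\by)|\d\by\le CN^{1-n}$, this proves (d).
\end{proof}

\section{The renormalized generator}\label{sec:generator}

In this section we prove Proposition \ref{prop:gen}. For an operator $X$ and $s\in[0,1]$ we write
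\[
X(s)=e^{-sB}Xe^{sB}=X+\int_0^s[X,B](s')\d s' .
\]

\subsection{Preparations}
By Lemma \ref{lem:kernels}, $B_3=O(N^{-1/10}\cM^{3/2})$. Because of the cutoff, $B$ is banded and $O(\cM)$. So it is essentially skew-adjoint by the commutator theorem, and $[\cM^m,B]=O(\cM^m)$. Gr\"onwall's lemma and Duhamel's formula give
\begin{equation}\label{eB}
e^{\pm sB},\ e^{\pm sB_2}=O(1),\qquad e^{\pm sB}-e^{\pm sB_2}=O(N^{-1/10}\cM^{3/2}).
\end{equation}
Therefore conjugation with $e^{sB}$ preserves negligible operators. Up to negligible errors, it also preserves linear and quadratic ones.

For every $j\ge0$ we have $B_3-\widetilde B_3=O(N^{-j}\cM^{5j+3/2})$. Hence the cutoff can be dropped, at a negligible cost, in commutators with any operator which is $O(N^C\cM^C)$. The same holds for the commutator with $\cK$, since $\cK$ commutes with the cutoff.

Let
\[
t_x=a^*(k_2(x,\cdot))+a^*[k_3(x,\cdot,\cdot)],\qquad t_{xy}=k_2(x,y)+a^*(k_3(x,y,\cdot)).
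\]
Then $t_x=O(\cM)$ uniformly in $x$. The canonical commutation relations give
\begin{align}
[a_xa_y,B_2+B_3]&=t_{xy}+t_xa_y+t_ya_x,\label{comm2}\\
[a_xa_ya_z,B_2+B_3]&=k_3(x,y,z)+\sum_{\rm cyclic}\big(t_{xy}a_z+t_za_xa_y\big).\label{comm3}
\end{align}

\begin{lem}\label{lem:pair}
Let $0\le\mu(x,y)\le CN^{-1}\chi_h(x-y)$ be symmetric, with any $h>0$. As operators from $\cF$ to $L^2(\mu)\otimes\cF$,
\[
(a_xa_y)(s)\equiv a_xa_y+sk_2(x,y)+\eta\Lambda_s
\]
with a linear $\Lambda_s$. In particular, $P_0(s)\equiv P_0+\eta\Lambda_s'$ with a linear $\Lambda_s'$.
\end{lem}

\begin{proof}
We use \eqref{comm2}. Since $\int\mu(x,y)\d x\le CN^{-1}$, the term $t_xa_y$ is $O(N^{-1/2}\cM^{3/2})$, and so is $t_ya_x$. By Lemma \ref{lem:kernels}(c), $\iint\mu(x,y)\|k_3(x,y,\cdot)\|^2\d x\d y\le C\eta^2$. So $a^*(k_3(x,y,\cdot))$ is $\eta$ times a linear operator. Now conjugate and integrate in $s$. For $P_0$ the scalar term is negligible, because $N^{-1}\iint\chi_\ell(x-y)|k_2|^2\le CN^{-1}\ell^{-2\nu}\le CN^{-1/5}$.
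\end{proof}

\subsection{The jump operators}
The family $\lambda$ in \eqref{Bog} is linear, since $N^{n-1}\int|W_n(x,\by)|\d\by\le C$ and $u$ is bounded. Hence $\lambda(1)\equiv\Lambda_0:=e^{-B_2}\lambda e^{B_2}$. We denote the two components of $\lambda$ by $\lambda_2,\lambda_3$.

For $n=2$ we have $\cW^*Y_2\cW-c=(1-f_2)\phi^{\otimes2}+\lambda_2+Y_2$. Lemma \ref{lem:pair} gives
\[
Z_2\equiv\mathsf e_2+\lambda_2(1)+Y_2+\eta\Lambda
\]
with a linear $\Lambda$, and $\mathsf e_2$ is negligible by Lemma \ref{lem:kernels}(d).

For $n=3$ we have
\[
\cW^*Y_3\cW-c=(1-f_3)\phi^{\otimes3}+\lambda_3+\sum_{\rm cyclic}\phi(z)a_xa_y+Y_3 .
\]
We will use that
\begin{equation}\label{marginal}
N\int|W_3(x,y,z)|\d z\le CN^{-1}\chi_\ell(x-y).
\end{equation}
It shows that the cyclic sum equals $X_\phi P_0$, with a uniformly bounded operator $X_\phi:L^2(\R^{2d})\to\fE_3$ which does not act on $\cF$. By Lemma \ref{lem:pair}, its conjugate is $X_\phi P_0$ plus $\eta$ times a linear operator, up to a negligible error.

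For $Y_3$ we use \eqref{comm3}. The term $t_{xy}a_z$ is negligible, since by Lemma \ref{lem:kernels}(a),(c),
\[
\sup_z\iint|W_3|\big(|k_2(x,y)|^2+\|k_3(x,y,\cdot)\|^2\big)\d x\d y\le CN^{-2}(\ell^{-2\nu}+N\eta^2)\le CN^{-1}.
\]
By \eqref{marginal}, the term $t_za_xa_y$ equals $X_1P_0$ with $X_1=O(N^{-1/2}\cM)$. Moreover $X_1(s)P_0(s)\equiv X_1(s)P_0$ by Lemma \ref{lem:pair}. Thus $Y_3(1)\equiv Y_3+k_3+X_2P_0$ with $X_2=O(\cM)$. The scalar terms add up to $\mathsf e_3$, which is negligible. This proves the formula for $Z$ in \eqref{normalform}.

\subsection{The Hamiltonian}
Since $-\Delta k_n=-K_n-k_n$, we have
\[
[\cK,B_n]=-Q_n-S_n,\qquad S_n=a^*[k_n]+a[k_n].
\]
We also have $e^{-B}\partial_te^B=\int_0^1(\partial_tB)(s)\d s$ and $Q(1)-\int_0^1Q(s)\d s=\int_0^1s[Q,B](s)\d s$. The operators $S_3$ and $\partial_t\widetilde B_3$ are negligible by Lemma \ref{lem:kernels}(b). Therefore
\begin{equation}\label{Aformula}
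\cA\equiv\cK+\int_0^1\big(s[Q,B]-S_2-\i\partial_tB_2\big)(s)\d s .
\end{equation}
The operators $S_2$ and $\partial_tB_2$ are quadratic. It remains to study
\[
[Q,B]\equiv[a[K_2]+a[K_3],B_2+B_3]+\hc
\]

By \eqref{comm2}, $[a[K_2],B_2]=\frac12\langle K_2,k_2\rangle+\dG(k_2\overline{K_2})$, where kernels are composed as operators. This is a constant plus a quadratic operator. Next,
\[
[a[K_2],B_3]=\frac12a^*\Big(\iint\overline{K_2(x,y)}k_3(x,y,\cdot)\d x\d y\Big)+\int a^*[k_3(x,\cdot,\cdot)]\,a(K_2(x,\cdot))\d x .
\]
The last term is $O(\|k_3\|\|K_2\|_{\rm op}\cM^{3/2})$ by the Cauchy--Schwarz inequality. So both terms are negligible by Lemma \ref{lem:kernels}(a),(b).

By \eqref{comm3},
\[
[a[K_3],B_2+B_3]=\frac16\langle K_3,k_3\rangle+\frac12\iiint\overline{K_3}\,t_{xy}a_z+\frac12\iiint\overline{K_3}\,t_za_xa_y .
\]
In the first integral we use $|K_3|\le CN^{-1/2}|u(z)|\chi_\ell(x-z)\chi_\ell(y-z)$. The part $k_2(x,y)$ of $t_{xy}$ gives $a(g)$ with $|g|\le CN^{-1/2}\ell^{-\nu}|u|$, which is negligible. The other part gives $\dG(A)$, where by Lemma \ref{lem:kernels}(c)
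\[
\|Ah\|\le\iiint|K_3(x,y,z)||h(z)|\,\|k_3(x,y,\cdot)\|\le C\eta\|h\| .
\]

In the second integral we write $K_3=N^{-1/2}\chi_\ell(x-y)^{1/2}\widetilde K$. The function $\int|\widetilde K(x,y,z)|\d z$ is at most $C\chi_\ell(x-y)^{1/2}|u(x)|$, so it is bounded in $L^2(\R^{2d})$. The integral therefore equals $(\Lambda^*+X_3)P_0$, where
\[
\Lambda_{x,y}=\frac12\int\widetilde K(x,y,z)\,a(k_2(z,\cdot))\d z
\]
is linear, and $X_3$, which comes from the part $k_3$ of $t_z$, is negligible. By Lemma \ref{lem:pair}, the conjugate of this integral is, up to a negligible error,
\[
(\Lambda^*+X_3)(s)P_0+\eta\big(e^{-sB_2}\Lambda e^{sB_2}\big)^*\Lambda_s' .
\]
The last term is $\eta$ times a quadratic operator.

We insert these results in \eqref{Aformula} and obtain the formula for $\cA$ in \eqref{normalform}. Up to a real constant,
\[
\cQ_0=\int_0^1e^{-sB_2}\big(s[Q_2,B_2]-S_2-\i\partial_tB_2\big)e^{sB_2}\d s .
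\]
The computation that led to \eqref{Aformula} shows that, up to this constant, $\cK+\cQ_0$ equals $e^{-B_2}(\cK+Q_2)e^{B_2}-\i e^{-B_2}\partial_te^{B_2}$. This gives the last claim of Proposition \ref{prop:gen}. \qed

\section{From the truncated to the full dynamics}\label{sec:truncated}

Let $Y_c$ be the critical component of $Y$, with $Y_c=0$ if there is none. Let $P$ be the direct sum of $P_0$ and of the subcritical components of $Y$. We denote by $\omega$ the multiplication by $W_n/|W_n|$ on $\fE$. Then $\Im\omega\le0$, and by Assumption \ref{ass},
\begin{equation}\label{omega}
\Im\omega\le-c<0\quad\text{on the critical component.}
\end{equation}

\subsection{Dispersive estimates}
The next lemma uses dispersion in the relative coordinates of the colliding particles, an idea familiar from \cite{IO,CGMZ}.

\begin{lem}\label{lem:smoothing}
There is $\delta_0>0$ such that, for every $M\ge1$, every $\xi\in\cF^{\le M}$ and $J\in\{\id,P,Y_c\}$,
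\begin{align*}
\|Pe^{-\i t\cK}\xi\|_{L^2(0,T)}&\le CN^{-\delta_0}M^3\|\xi\|,\\
\Big\|P\int_0^te^{-\i(t-s)\cK}\Pi J^*g(s)\d s\Big\|_{L^2(0,T)}&\le CN^{-\delta_0}M^3\|g\|_{L^2(0,T)} .
\end{align*}
\end{lem}

\begin{proof}
On the $k$-particle sector, $\|Y_n\psi\|^2=\binom kn\langle\psi,|W_n(x_1,\dots,x_n)|\psi\rangle$. We split $\R^{dk}$ into $\V_n$ and its orthogonal complement. The free evolution in the complement is unitary and commutes with $|W_n|$. For $r>2$, the inequalities of Minkowski, H\"older and Strichartz on $\V_n$ give
\[
\|Y_ne^{-\i t\cK}\xi\|_{L^r_t}^2\le CM^3\|W_n\|_{L^{rD_n/4}(\V_n)}\|\xi\|^2\le CM^3N^{1-n}\ell_n^{4/r-D_n}\|\xi\|^2 .
\]
For $P_0$ we get the factor $N^{-1}\ell^{4/r-d}$ in the same way.

At $r=2$, these factors are negative powers of $N$ for all components of $P$, and the factor equals $1$ for $Y_c$. Hence there are $\delta_0>0$ and $r>2$ such that
\[
\|Pe^{-\i t\cK}\xi\|_{L^r(0,T)}\le CN^{-2\delta_0}M^{3/2}\|\xi\|,\qquad\|Je^{-\i t\cK}\xi\|_{L^r(0,T)}\le CN^{\delta_0}M^{3/2}\|\xi\| .
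\]
This gives the first claim. By duality, $g\mapsto P\int_0^Te^{-\i(t-s)\cK}\Pi J^*g(s)\d s$ maps $L^{r'}$ to $L^r$ with norm at most $CN^{-\delta_0}M^3$. The Christ--Kiselev lemma \cite{CK} states that, for $r'<r$, restricting the kernel of such an operator to $s<t$ increases its norm at most by a factor depending on $r$. H\"older's inequality in time completes the proof.
\end{proof}

\subsection{Moments of the truncated dynamics}
We fix $0<\delta\le\min(\delta_0,1/10)$ and $p\ge1$ such that the negligible errors in \eqref{normalform} are $O(N^{-\delta}\cM^p)$ and $X,X'=O(\cM^p)$. If $\eta$ is a negative power of $N$, we also require $\eta\le N^{-\delta}$. We choose
\begin{equation}\label{M}
M=N^\varepsilon,\qquad\varepsilon=\frac\delta{8p+8},\qquad\text{so that}\quad M^{4p+4}=N^{\delta/2}.
\end{equation}
We call an operator on $\cF^{\le M}$ a \emph{remainder} if it has the form $O(N^{-\delta}M^p)+O(M^p)P$. Since $Y$ and $P$ decrease the particle number, Proposition \ref{prop:gen} shows that on $\cF^{\le M}$
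\begin{equation}\label{structure}
\cA'=\cK+\cQ+R+R^*,\qquad Z'=Y_c+\Lambda+R' .
\end{equation}
Here $\cQ=\cQ^*=O(\cM)$ and $\Lambda=O(\cM^{1/2})$ are banded, and $R,R'$ are remainders.

Let $L_j$ be the components of $L=(2|\Im\omega|)^{1/2}Z'$ in an orthonormal basis of $\fE$, and let $\zeta_j$ be independent real Brownian motions. We consider the linear stochastic Schr\"odinger equation
\begin{equation}\label{SSE}
\mathrm d\Phi=-\i\big(\cA'+Z'^*\omega Z'\big)\Phi\d t+\sum_jL_j\Phi\d\zeta_j,\qquad\Phi(0)\in\cF^{\le M}.
\end{equation}
For fixed $N$, the operators $\cA'-\cK$ and $Z'$ are bounded. So \eqref{SSE} has a unique mild solution \cite[Chapter 7]{DZ}. By It\^o's formula, $\E|\Phi(t)\rangle\langle\Phi(t)|$ solves \eqref{trunc}. From now on, norms and inner products of random vectors include the expectation.

\begin{lem}\label{lem:apriori}
Let $(\cA',Z')$ be any pair of the form \eqref{structure}, possibly without the term $Y_c$. For every $m\ge1$ and all large $N$,
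\[
\|\cM^m\Phi(t)\|\le C\|\cM^m\Phi(0)\|,\qquad\|\cM^mP\Phi\|_{L^2(0,T)}\le CN^{-\delta/2}M^{-2p-1}\|\cM^m\Phi(0)\| .
\]
\end{lem}

\begin{proof}
If the term $Y_c$ is absent, we read $Y_c=0$ below. Let
\[
E=\|\cM^m\Phi\|,\qquad E_c=\|\cM^{m-1/2}Y_c\Phi\|,\qquad E_P=\|\cM^mP\Phi\| .
\]

\smallskip\noindent\textbf{Step 1 (dissipation).} With $\theta=\cM^{2m}$, the master equation gives
\begin{equation}\label{dE}
\frac{\mathrm d}{\mathrm dt}E^2=\langle\Phi,\i[\cA',\theta]\Phi\rangle+2\Im\big\langle\omega Z'\Phi,[\theta,Z']\Phi\big\rangle .
\end{equation}
The operator $\cK$ commutes with $\theta$, we have $[\cQ,\theta]=O(\cM^{2m})$, and $N^{-\delta}M^{p+1}\le1$. So the first term is at most $CE(E+M^pE_P)$.

If $Y_c$ annihilates $n$ particles, then $[\theta,Y_c]=-((\cM+n)^{2m}-\cM^{2m})Y_c$. By \eqref{omega},
\[
2\Im\langle\omega Y_c\Phi,[\theta,Y_c]\Phi\rangle\le-cE_c^2,\qquad\|\cM^{1/2-m}[\theta,Y_c]\Phi\|\le CE_c .
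\]
For the rest of $Z'$ we have
\[
\|\cM^{m-1/2}(\Lambda+R')\Phi\|+\|\cM^{1/2-m}[\theta,\Lambda+R']\Phi\|\le C(E+M^{p+1}E_P).
\]
Here we used that $\Lambda$ is banded, and we estimated the two terms of $[\theta,R']$ separately. We insert these bounds in \eqref{dE} and absorb the mixed terms by Young's inequality. This gives
\[
\frac{\mathrm d}{\mathrm dt}E^2+cE_c^2\le C(E^2+M^{2p+2}E_P^2).
\]
By Gr\"onwall's lemma,
\begin{equation}\label{step1}
\sup_{[0,T]}E+\|E_c\|_{L^2(0,T)}\le C\big(E(0)+M^{p+1}\|E_P\|_{L^2(0,T)}\big).
\end{equation}

\smallskip\noindent\textbf{Step 2 (dispersion).} By \eqref{structure}, $\|\cM^mZ'\Phi\|\le CM^p(E+E_c+E_P)$, and
\[
Z'^*=\Pi Y_c^*+\Pi P^*O(M^p)+O(M^p).
\]
The operator $R^*$ has the same form without the first term. Commuting $\cM^m$ through $Y_c^*$ or a component of $P^*$ only shifts $\cM$ by $2$ or $3$. Hence
\[
-\i\cM^m\big(\cA'-\cK+Z'^*\omega Z'\big)\Phi=g_0+\Pi P^*g_1+\Pi Y_c^*g_2,\qquad\sum_{i}\|g_i\|\le CM^{2p}(E+E_c+E_P).
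\]
The mild form of \eqref{SSE} now reads
\begin{align*}
\cM^m\Phi(t)=e^{-\i t\cK}\cM^m\Phi(0)&+\int_0^te^{-\i(t-s)\cK}\big(g_0+\Pi P^*g_1+\Pi Y_c^*g_2\big)\d s\\
&+\sum_j\int_0^te^{-\i(t-s)\cK}\cM^mL_j\Phi\d\zeta_j .
\end{align*}
We apply $P$ and take the norm in $L^2(0,T)$. The first two terms are controlled by Lemma \ref{lem:smoothing}. By It\^o's isometry, the squared norm of the last term is
\[
\int_0^T\sum_j\int_s^T\big\|Pe^{-\i(t-s)\cK}\cM^mL_j\Phi(s)\big\|^2\d t\d s\le CN^{-2\delta}M^6\int_0^T\|\cM^mZ'\Phi(s)\|^2\d s .
\]
Since $E_P\le\|P\cM^m\Phi\|$ and $N^{-\delta}M^{2p+3}=N^{-\delta/2}M^{-2p-1}$, we obtain
\begin{equation}\label{step2}
\|E_P\|_{L^2(0,T)}\le CN^{-\delta/2}M^{-2p-1}\big(E(0)+\|E+E_c+E_P\|_{L^2(0,T)}\big).
\end{equation}

\smallskip\noindent\textbf{Conclusion.} All these norms are finite for fixed $N$. We insert \eqref{step1} in \eqref{step2}. For large $N$, the terms containing $E_P$ can be absorbed on the left. This proves the second bound, and then \eqref{step1} proves the first.
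\end{proof}

It is essential that the exponent $\varepsilon$ does not depend on $m$.

\subsection{Conclusion of Proposition \ref{prop:full}}\label{sec:compare}
We use the following stability property. Fix $N$, and let $A-\cK$ and $Z$ be $O(\cM^j)$ for some $j$, with constants that may depend on $N$. Let $\tau(t)$ be self-adjoint, with $\sup_t\|\cM^m\tau(t)\cM^m\|_1<\infty$ for all $m$. If $\partial_t\tau=\cL[A,Z]\tau+\mathsf r$, then
\begin{equation}\label{stability}
\|\tau(t)\|_1\le\|\tau(0)\|_1+\int_0^t\|\mathsf r(s)\|_1\d s .
\end{equation}
Indeed, if we cut off $A-\cK$ and $Z$ to $\cN\le K$, the evolution is a trace norm contraction. The additional error tends to $0$ as $K\to\infty$, by the moment bounds.

In particular, \eqref{Bog} has at most one solution with finite moments. For fixed $N$, its truncations at $\cN\le K$ have moments bounded uniformly in $K$, by \eqref{dE} and Gr\"onwall's lemma. They converge as $K\to\infty$ by \eqref{stability}, which gives existence.

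\begin{proof}[Proof of Proposition \ref{prop:full}]
Since $\|\phi\|^2\le CN$, the Weyl operators and their adjoints satisfy $\|(\cM+N)^m\cW\xi\|\le C\|(\cM+N)^m\xi\|$. The moments of $\cN$ do not increase under \eqref{master}. Together with \eqref{eB}, this gives the crude bound
\begin{equation}\label{crude}
\Tr\big(\cM^{2m}\rho^B(t)\big)\le C_mN^{2m}.
\end{equation}
Lemma \ref{lem:apriori} with $\Phi(0)=\Pi e^{-B(0)}\Xi$ gives
\begin{equation}\label{sigma}
\Tr\big(\cM^m\sigma(t)\big)\le C_m\Theta^m\qquad\text{for all }m\ge0 .
\end{equation}

We apply \eqref{stability} to $\tau=\rho^B-\sigma$, for which $\mathsf r=(\cL[\cA,Z]-\cL[\cA',Z'])\sigma$. The operators $\cA-\cK$ and $Z$ are $O(N^C\cM^C)$, with an exponent $C$ independent of $m$. Every term of $\mathsf r$ is a product of $\sigma$, of at most two such operators, of bounded factors commuting with $\cM$, and of one factor $1-\Pi=O(M^{-j}\cM^j)$. Here $j\ge0$ is arbitrary. The initial value $\tau(0)$ also contains a factor $1-\Pi$. By \eqref{sigma} and $\Theta\le M^{1/2}$,
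\[
\|\tau(0)\|_1+\|\mathsf r(t)\|_1\le C_jN^{C'}(\Theta/M)^j\le C_jN^{C'-\varepsilon j/2},
\]
where $C'$ is independent of $j$. This proves the first claim.

For the second one, we split at $\cM=N^2$:
\[
\Tr(\cM^m\rho^B)\le\Tr(\cM^m\sigma)+N^{2m}\|\rho^B-\sigma\|_1+N^{-2m}\Tr(\cM^{2m}\rho^B)\le C_m\Theta^m .
\]
Here we used \eqref{sigma}, the first claim and \eqref{crude}. By \eqref{eB}, the same bound holds for $\rho^\cW$.
\end{proof}

\section{Conclusion of the main theorems}\label{sec:conclusion}

\subsection{Proof of Theorem \ref{thm:2}}
The bound \eqref{moments} is Proposition \ref{prop:full} with $\Theta=1$.

Under the additional assumptions, $Y_c=0$ and $\eta\le N^{-\delta}$. Let $\cA^0=\cK+\Pi\cQ_0\Pi$ and $Z^0=\Pi\Lambda_0\Pi$. By Proposition \ref{prop:gen},
\[
\cA'=\cA^0+R+R^*,\qquad Z'=Z^0+R'
\]
with remainders $R,R'$. Let $\Phi$ and $\Phi^0$ solve \eqref{SSE} for $(\cA',Z')$ and $(\cA^0,Z^0)$, with the same Brownian motions and the same initial datum $\Pi e^{-B(0)}\Xi$. Lemma \ref{lem:apriori} applies to both. Hence any remainder applied to $\Phi$ or $\Phi^0$ has norm at most $CN^{-\delta/2}M^{-1}$ in $L^2(0,T)$.

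By It\^o's formula,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\langle\Phi^0,\Phi\rangle={}&-\i\langle\Phi^0,(R+R^*)\Phi\rangle-\i\langle Z'\Phi^0,\omega Z'\Phi\rangle\\
&+\i\langle\omega Z^0\Phi^0,Z^0\Phi\rangle+2\langle Z^0\Phi^0,|\Im\omega|Z'\Phi\rangle .
\end{align*}
When we insert $Z'=Z^0+R'$, the terms without a remainder cancel. Since $\|Z^0\|\le CM^{1/2}$, the time integral of the other terms is $O(N^{-\delta/2})$. The norms of $\Phi$ and $\Phi^0$ are conserved, so $\|\Phi(t)-\Phi^0(t)\|^2\le CN^{-\delta/2}$. Thus $\sigma^0=\E|\Phi^0\rangle\langle\Phi^0|$ satisfies
\[
\|\sigma(t)-\sigma^0(t)\|_1\le CN^{-\delta/4}.
\]

The state $e^{-B_2}\rB e^{B_2}$ has the generator $\cL[\cK+\cQ_0,\Lambda_0]$, and $\sigma^0$ solves the corresponding truncated equation. By \eqref{eB}, their initial values differ by $O(N^{-1/10})$. The argument of Section \ref{sec:compare} shows that the same bound holds on $[0,T]$. With Proposition \ref{prop:full}, we get
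\[
\|\rho^B-e^{-B_2}\rB e^{B_2}\|_1\le CN^{-\delta/4}.
\]
Finally, \eqref{eB} and \eqref{moments} allow us to replace $\rho^B=e^{-B}\rho^\cW e^B$ by $e^{-B_2}\rho^\cW e^{B_2}$, with an error $O(N^{-1/10})$. This proves \eqref{norm}. \qed

\subsection{Proof of Theorem \ref{thm:1}}
We reduce the claim to Proposition \ref{prop:full} by writing the initial state as the projection of a coherent state, as in \cite{RS}. Following \cite{LNSS}, we decompose
\[
\Psi_N=\sum_{k=0}^N\frac{a^*(\varphi_0)^{N-k}}{\sqrt{(N-k)!}}\,\xi^{(k)},
\]
where $\xi^{(k)}$ is a $k$-particle function orthogonal to $\varphi_0$ in each variable. By \eqref{initial}, $\sum_kk\|\xi^{(k)}\|^2\le C$.

Let $\Theta=M^{1/2}$, so that $\Theta\le N^{1/100}$. Dropping the terms with $k>\Theta$ and renormalizing changes $\rho_N(0)$ by $O(\Theta^{-1/2})$ in trace norm. The evolution is a contraction, and $\cN\le N$ at all times. So the left side of \eqref{main} also changes by $O(\Theta^{-1/2})$. We may therefore assume that $\xi^{(k)}=0$ for $k>\Theta$.

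Let $\pi_j=e^{-N}N^j/j!$, and let $\Xi$ be the unit vector proportional to $\sum_k\pi_{N-k}^{-1/2}\xi^{(k)}$. Since
\[
\cW(0)\xi^{(k)}=\sum_{j\ge0}\sqrt{\pi_j}\,\frac{a^*(\varphi_0)^j}{\sqrt{j!}}\,\xi^{(k)},
\]
we have $\id(\cN=N)\cW(0)\Xi=z\Psi_N$, with $z^2\ge\min_{k\le\Theta}\pi_{N-k}\ge cN^{-1/2}$.

Let $\widetilde\rho(t)$ solve \eqref{master} with initial state $\cW(0)\Xi$. The evolution is positive and commutes with the rotations $e^{\i\vartheta\cN}$. Averaging over $\vartheta$, we find for every $A\ge0$ commuting with $\cN$ that
\begin{equation}\label{conditioning}
\Tr\big(A\rho_N(t)\big)\le CN^{1/2}\Tr\big(A\widetilde\rho(t)\big).
\end{equation}

Let $q$ be the projection onto $\{u(t)\}^\perp$. Then $\cW^*\dG(q)\cW=\dG(q)$ commutes with $\cN$ and is bounded by it. Moreover,
\[
\cW^*(\cN-N\|u\|^2)\cW=\cN+a(\phi)+a^*(\phi)=O(\sqrt N\cM).
\]
We apply \eqref{conditioning} to $A=\dG(q)^2$ and to $A=(\cN-N\|u\|^2)^2$. Proposition \ref{prop:full} for $\widetilde\rho$ and the Cauchy--Schwarz inequality give
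\[
\Tr(q\gamma_N)\le CN^{-3/4}\Theta,\qquad\Tr\Big(\Big|\frac\cN N-\|u\|^2\Big|\rho_N\Big)\le CN^{-1/4}\Theta .
\]
Since $\gamma_N\ge0$ and $\Tr\gamma_N\le1$, it follows that
\[
\big\|\gamma_N-|u\rangle\langle u|\big\|_1\le C\sqrt{\Tr(q\gamma_N)}+\big|\Tr\gamma_N-\|u\|^2\big|\le CN^{-1/4}\Theta .
\]
By Lemma \ref{lem:hartree}, we can replace $u$ by $\varphi$. This proves \eqref{main}, and the last statement of the theorem follows from Lemma \ref{lem:NLS}. \qed

\subsection{Proof of Corollary \ref{cor}}
Here $b_2$ is real and $b_3=-\i\kappa$. Let $\varphi^\kappa$ be the solution of \eqref{NLS}, which is global for $\kappa>0$. By Theorem \ref{thm:1},
\[
L_\kappa(t)=1-\|\varphi^\kappa(t)\|^2=2\kappa\int_0^t\|\varphi^\kappa(s)\|_{L^6}^6\d s .
\]
For $t<T_*$, Gr\"onwall's lemma gives $\varphi^\kappa\to\varphi^0$ in $C([0,t],H^4)$. Hence $L_\kappa(t)/\kappa$ converges to $2\int_0^t\|\varphi^0\|_{L^6}^6$, which is finite.

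For $t\ge T_*$, monotonicity in $t$ gives
\[
\liminf_{\kappa\to0}\frac{L_\kappa(t)}\kappa\ge2\int_0^{T_*}\|\varphi^0(s)\|_{L^6}^6\d s .
\]
If this integral were finite, interpolation with the conserved mass would give $\varphi^0\in L^{d+2}([0,T_*)\times\R^d)$. This contradicts \eqref{criterion}. \qed

\begin{thebibliography}{99}

\bibitem{ACS} P. Antonelli, R. Carles, and C. Sparber, \emph{On nonlinear Schr\"odinger type equations with nonlinear damping}, arXiv:1303.3033.

\bibitem{AS} P. Antonelli and C. Sparber, \emph{Global well-posedness for cubic NLS with nonlinear damping}, arXiv:0905.3000.

\bibitem{BOS} N. Benedikter, G. de Oliveira, and B. Schlein, \emph{Quantitative derivation of the Gross--Pitaevskii equation}, Comm. Pure Appl. Math., 68 (2015).

\bibitem{BDN} L. Bo{\ss}mann, C. Dietze, and P. T. Nam, \emph{Focusing dynamics of 2D Bose gases in the instability regime}, arXiv preprint, July 2023.

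\bibitem{BHL} E. Braaten, H.-W. Hammer, and G. P. Lepage, \emph{Lindblad equation for the inelastic loss of ultracold atoms}, arXiv:1607.08084.

\bibitem{COS} C. Caraci, J. Oldenburg, and B. Schlein, \emph{Quantum fluctuations of many-body dynamics around the Gross--Pitaevskii equation}, arXiv:2308.11687.

\bibitem{Cazenave} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes in Mathematics 10, AMS, 2003.

\bibitem{CH} X. Chen and J. Holmer, \emph{The rigorous derivation of the 2D cubic focusing NLS from quantum many-body evolution}, Int. Math. Res. Not., (2017).

\bibitem{Chong} J. Chong, \emph{Dynamics of large boson systems with attractive interaction and a derivation of the cubic focusing NLS equation in $\R^3$}, J. Math. Phys., 62 (2021).

\bibitem{CGMZ} J. Chong, M. Grillakis, M. Machedon, and Z. Zhao, \emph{Global estimates for the Hartree--Fock--Bogoliubov equations}, arXiv:2008.01753.

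\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal., 179 (2001).

\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.

\bibitem{Donley} E. A. Donley, N. R. Claussen, S. L. Cornish, J. L. Roberts, E. A. Cornell, and C. E. Wieman, \emph{Dynamics of collapsing and exploding Bose--Einstein condensates}, Nature, 412 (2001).

\bibitem{ESY} L. Erd\H os, B. Schlein, and H.-T. Yau, \emph{Derivation of the Gross--Pitaevskii equation for the dynamics of Bose--Einstein condensate}, Ann. of Math., 172 (2010).

\bibitem{GL} E.-M. Graefe and C. Liverani, \emph{Mean-field approximation for a Bose--Hubbard dimer with complex interaction strength}, arXiv:1305.7160.

\bibitem{GMM} M. Grillakis, M. Machedon, and D. Margetis, \emph{Second-order corrections to mean field evolution of weakly interacting bosons. I}, Comm. Math. Phys., 294 (2010).

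\bibitem{Hepp} K. Hepp, \emph{The classical limit for quantum mechanical correlation functions}, Comm. Math. Phys., 35 (1974).

\bibitem{IO} R. J. Iorio and M. O'Carroll, \emph{Asymptotic completeness for multi-particle Schroedinger Hamiltonians with weak potentials}, Comm. Math. Phys., 27 (1972).

\bibitem{Jack} M. W. Jack, \emph{Decoherence due to three-body loss and its effect on the state of a Bose--Einstein condensate}, Phys. Rev. Lett., 89 (2002).

\bibitem{JP} M. Jeblick and P. Pickl, \emph{Derivation of the time dependent two dimensional focusing NLS equation}, J. Stat. Phys., 172 (2018).

\bibitem{KMS} Yu. Kagan, A. E. Muryshev, and G. V. Shlyapnikov, \emph{Collapse and Bose--Einstein condensation in a trapped Bose gas with negative scattering length}, Phys. Rev. Lett., 81 (1998).

\bibitem{LNSS} M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, \emph{Bogoliubov spectrum of interacting Bose gases}, Comm. Pure Appl. Math., 68 (2015).

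\bibitem{NN17} P. T. Nam and M. Napi\'orkowski, \emph{Bogoliubov correction to the mean-field dynamics of interacting bosons}, arXiv:1509.04631.

\bibitem{NN19} P. T. Nam and M. Napi\'orkowski, \emph{Norm approximation for many-body quantum dynamics: focusing case in low dimensions}, Adv. Math., 350 (2019).

\bibitem{NRT} P. T. Nam, J. Ricaud, and A. Triay, \emph{The condensation of a trapped dilute Bose gas with three-body interactions}, Probab. Math. Phys., 4 (2023).

\bibitem{Pickl} P. Pickl, \emph{Derivation of the time dependent Gross--Pitaevskii equation without positivity condition on the interaction}, arXiv:0907.4466.

\bibitem{Reichmann} L. Reichmann, \emph{Dynamics of two-dimensional Bose gases in the focusing case}, arXiv:2610.33212.

\bibitem{RS} I. Rodnianski and B. Schlein, \emph{Quantum fluctuations and rate of convergence towards mean field dynamics}, Comm. Math. Phys., 291 (2009).

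\bibitem{SU} H. Saito and M. Ueda, \emph{Mean-field analysis of collapsing and exploding Bose--Einstein condensates}, arXiv:cond-mat/0107248.

\bibitem{TV} A. Triay and F. L. A. Visconti, \emph{Derivation of the 3D quintic Gross--Pitaevskii equation}, arXiv:2602.06481.

\end{thebibliography}

\end{document}
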